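# The Entropic Index of Superdiffusion as a Sharp Dynamical Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the values of the Tsallis index $q$ for which an intermittent map drives every initial ensemble of finite entropy to a thermodynamic regime, under a constraint on the $\nu$-th moment of the displacement. The condition is $q\ge 1+\nu/(1+\alpha)$ for a Lévy index $1<\alpha\le2$, and $q\ge1+\nu/(2\alpha-1)$ in the Gaussian region $\alpha\geq 2$. The value $(2+\alpha)/(1+\alpha)$, so far obtained from a single laminar phase, is thus an exact threshold of the whole deterministic process.

PACS numbers: 05.20.-y, 05.40.Fb, 05.45.-a

A thermodynamic law should not depend on the details of how a system was prepared. For sums of independent variables this requirement is met by the entropic limit theorems, in which a finite entropy is the essential hypothesis [1,2]. Deterministic superdiffusion is harder, because a trajectory can remember its initial condition for an arbitrarily long time. Here we find exactly which Tsallis entropies are strong enough to control this memory.

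The standard models are maps with two laminar regions, whose waiting time distribution decays as $t^{-1-\alpha}$ [3,4]. For $\alpha>1$ the rescaled displacement tends to a law $L$ with Fourier transform

$$\hat L(\theta)=\exp(-b|\theta|^{\bar\alpha}),\qquad \bar\alpha=\min(\alpha,2),\quad b>0. \tag{1}$$

At finite times the distribution ends in two ballistic fronts, whose weight depends on the preparation [5]. The fronts disappear from Eq. (1), but they can dominate a moment.

The thermodynamic approach rests on the Tsallis entropy [6] and on moments weighted with $p^q$,

$$S_q[p]=\frac{1-Z_0[p]}{q-1},\qquad Z_\kappa[p]=\sum_x|x|^\kappa p(x)^q . \tag{2}$$

The authors of Refs. [7] maximized $S_q$ at fixed $Z_2$ for a single jump and found $q=(3+\alpha)/(1+\alpha)$. Buiatti, Grigolini and Montagnini [8] studied the separation of two trajectories in one laminar phase, in a continuous time approximation, and found

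$$q=\frac{2+\alpha}{1+\alpha}. \tag{3}$$

They reconciled the two values by noting that a constraint on $Z_\nu$ gives $q=1+\nu/(1+\alpha)$, and they argued that the dynamics requires $\nu=1$. The local sensitivity law was later derived by renormalization [9]. All these arguments identify $q$ by matching a formula for one jump or one laminar phase. They do not address the entropy of the diffusing ensemble.

On the dynamical side, the convergence to Eq. (1) is a theorem [10]. Local limit theorems are known in the central region, most recently in the Lévy case [11]. Local tail bounds of order $|x|^{-\alpha}$ are known for uniformly expanding systems [12]. These results do not locate $q$. For that we need a bound with the sharp exponent, valid for the intermittent map itself up to the fronts, and we prove one below.

We take two laminar regions of size $1/2$, the usual choice mentioned in Ref. [8]. Let $T$ be a map of $[0,1]$ with $T(1-y)=1-T(y)$ for $y<1/2$. Its left branch is a $C^1$ bijection of $[0,1/2]$ onto $[0,1]$, of class $C^2$ with $T'>1$ away from $0$, and

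$$T(y)=y+ay^z[1+o(1)]\quad(y\to0),\qquad |T''(y)|\le Cy^{z-2},\qquad z=1+\frac1\alpha, \tag{4}$$

with $a>0$ and $\alpha>1$. An example is $y+2^{z-1}y^z$. Throughout, $C$ and $c$ are positive constants independent of time and position, and $\asymp$ means that a ratio lies between two such constants. Let $g$ be the inverse of the left branch and $y_k=g^k(1)$. By Eq. (4), $y_{k+1}^{-1/\alpha}-y_k^{-1/\alpha}\to a/\alpha$, so that

$$y_k\sim(\alpha/ak)^\alpha,\qquad y_k-y_{k+1}\sim\alpha(\alpha/a)^\alpha k^{-1-\alpha}. \tag{5}$$

The particle moves by $-1$ when $y<1/2$ and by $+1$ otherwise. Let $E_{n,x}$ be the set of initial conditions with displacement $x$ after $n$ steps. An initial density $\rho$ produces the distribution

$$p_n^\rho(x)=\int_{E_{n,x}}\rho\,dy,\qquad x\in n+2\mathbb Z .$$

For $q>1$ the initial entropy $(1-\int\rho^q)/(q-1)$ is finite exactly when $\rho\in L^q$. The diffusion length is

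$$B_n=n^{1/\alpha}\ \ (\alpha<2),\qquad B_n=\sqrt{n\ln(en)}\ \ (\alpha=2),\qquad B_n=\sqrt n\ \ (\alpha>2).$$

To measure how close $p_n^\rho$ is to maximal entropy, let $1<q<1+\nu$ and consider on the same lattice the Tsallis distribution of width $\ell$,

$$\Pi_\ell(x)\propto(1+|x/\ell|^\nu)^{-1/(q-1)} .$$

Hölder's inequality gives, for every distribution $p$,

$$Z_0[p]+\ell^{-\nu}Z_\nu[p]\ge\Big[\sum_x(1+|x/\ell|^\nu)^{-1/(q-1)}\Big]^{1-q},$$

with equality for $p=\Pi_\ell$. Hence $\Pi_\ell$ maximizes $S_q$ at its own value of $Z_\nu$. It also maximizes the effective number of occupied sites $\Omega=Z_0^{1/(1-q)}$, which is an increasing function of $S_q$. For large $\ell$, Riemann sums give $\Omega[\Pi_\ell]\sim c_1\ell$ and $Z_\nu[\Pi_\ell]\sim c_2\ell^{1+\nu-q}$. The largest $\Omega$ compatible with a large value of $Z_\nu$ is therefore

$$\Omega^*(Z_\nu)\sim c_3Z_\nu^{1/(1+\nu-q)}. \tag{6}$$

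We say that an ensemble reaches the thermodynamic regime if

$$\eta_n=\Omega[p_n^\rho]\big/\Omega^*(Z_\nu[p_n^\rho])$$

has a positive limit, that is, if its entropy deficit $-\ln\eta_n$ tends to a finite value.

We can now state our result. For $\alpha>1$ and $\nu>0$ set

$$q_c=1+\frac\nu\mu,\qquad \mu=\begin{cases}1+\alpha,&1<\alpha\le2,\\ 2\alpha-1,&\alpha\ge2.\end{cases} \tag{7}$$

**(i)** *If $q\ge q_c$, there is a constant $C$ such that, for all $\rho$ and all $n$,*

$$Z_0[p_n^\rho]+B_n^{-\nu}Z_\nu[p_n^\rho]\le CB_n^{1-q}\int\rho^q\,dy. \tag{8}$$

*Every $\rho$ of finite entropy obeys*

$$Z_\kappa[p_n^\rho]\sim2^{q-1}B_n^{1+\kappa-q}\int|\xi|^\kappa L(\xi)^q\,d\xi,\qquad\kappa=0,\nu, \tag{9}$$

*with $L$ of the form (1) and $b$ depending only on $T$. If also $q<1+\nu$, then $\eta_n$ has a positive limit independent of $\rho$.*

**(ii)** *If $1<q<q_c$, there is a $\rho$ of finite entropy for which $Z_\nu[p_n^\rho]/B_n^{1+\nu-q}\to\infty$ and $\eta_n\to0$.*

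**(iii)** *If $1<\alpha<2$ and $q=q_c$, the uniform ensemble satisfies $p_n^1(x)\asymp\Pi_{B_n}(x)$ for all $n$ and all lattice sites $|x|\le n$. No other $q\in(1,1+\nu)$ has this property, whatever widths are chosen.*

**(iv)** *If $1<\alpha<2$ and $q=q_c$, the invariant ensemble reaches the thermodynamic regime when $q<\alpha$ and fails to reach it when $q>\alpha$.*

The proof rests on two dynamical estimates. The first is

$$p_n^1(x)\le C\,\Gamma_n(x),\qquad\Gamma_n(x)=B_n^{-1}(1+|x|/B_n)^{-\mu}. \tag{10}$$

The second is that, for Lipschitz $\rho$ and uniformly for $|x|\le MB_n$ with any fixed $M$,

$$p_n^\rho(x)=L_n(x)\int\rho\,dy+o(B_n^{-1}),\qquad L_n(x)=\frac2{B_n}L\Big(\frac x{B_n}\Big). \tag{11}$$

Let us first show how they yield (i) and (ii). Since $E_{n,x}$ has Lebesgue measure $p_n^1(x)$, Hölder's inequality gives

$$|p_n^\rho(x)|^q\le p_n^1(x)^{q-1}\int_{E_{n,x}}|\rho|^q\,dy .$$

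This is the step behind the data processing inequality for Rényi divergences [13], and it also holds for signed $\rho$. Define the norm $\|f\|_n^q=B_n^{q-1}\sum_x(1+|x/B_n|^\nu)|f(x)|^q$. The sets $E_{n,x}$ partition $[0,1]$, so Eq. (10) implies

$$\|p_n^\rho\|_n^q\le C\sup_{\xi}\frac{1+|\xi|^\nu}{(1+|\xi|)^{\mu(q-1)}}\int|\rho|^q\,dy. \tag{12}$$

The supremum is finite precisely when $q\ge q_c$. This proves Eq. (8).

For Lipschitz $\rho$, both $|p_n^\rho|$ and $L_n$ are bounded by a multiple of $\Gamma_n$. As $q\mu-\nu\ge\mu>1$, the region $|x|>MB_n$ contributes to their norms an amount that vanishes as $M\to\infty$, uniformly in $n$. Equation (11) then gives

$$\Big\|p_n^\rho-L_n\int\rho\,dy\Big\|_n\to0 .$$

Lipschitz functions are dense in $L^q$ and the bound (12) is uniform in $n$, so this convergence extends to every $\rho\in L^q$. A Riemann sum with spacing $2/B_n$ gives Eq. (9), and Eq. (6) gives the limit of $\eta_n$.

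For (ii), take $\rho=(1-\gamma)y^{-\gamma}$ with $0<\gamma<1/q$, which has finite entropy. The points $y<y_n$ make $n$ steps to the left. The front therefore has weight $y_n^{1-\gamma}$, and

$$Z_\nu[p_n^\rho]\ge c\,n^{\nu-\alpha q(1-\gamma)}. \tag{13}$$

As $\gamma\uparrow1/q$ the exponent tends to $\nu-\alpha(q-1)$. This exceeds $(1+\nu-q)/\bar\alpha$ exactly when $\nu>\mu(q-1)$, because $\mu=(\alpha\bar\alpha-1)/(\bar\alpha-1)$. So for $q<q_c$ and $\gamma$ close to $1/q$ we have $Z_\nu/B_n^{1+\nu-q}\to\infty$. On the other hand, (i) applied with $\mu(q-1)$ in place of $\nu$ gives $\Omega[p_n^\rho]\asymp B_n$. By Eq. (6), $\eta_n\to0$.

We turn to the proof of Eqs. (10) and (11). Call a maximal run of steps in one direction a *flight*. At the start of each flight, record the distance $u\in J=[0,1/2]$ from the neutral fixed point on that side. If a flight has length $k$ and the next one starts at $u$, then the first started at $\phi_k(u)=g^k(1-u)$. The maps $\phi_k$ are uniform contractions, and their images $[y_{k+1},y_k]$ tile $J$.

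On $[y_{j+1},y_j]$, Eqs. (4) and (5) give $|g''/g'|\le C(j+1)^{\alpha-1}$. Hence $\ln g'$ varies there by at most $C(j+1)^{-2}$. Summing over $j$ shows that $|\phi_k'|\asymp k^{-1-\alpha}$ and that $k^{1+\alpha}|\phi_k'|$ converges uniformly. Inserting the first of these facts in the chain rule shows that $(\ln|\phi_k'|)'$ is bounded uniformly in $k$. Thus the operators

$$R_k\zeta=|\phi_k'|\,\zeta\circ\phi_k$$

have norm $O(k^{-1-\alpha})$ on the Lipschitz functions on $J$.

We use the following standard facts about expanding maps with full branches and bounded distortion [14]. The operator $R=\sum_kR_k$ has a Lipschitz invariant probability density $h\ge c$. The iterates $R^j\zeta$ converge to $h\int\zeta$ exponentially fast in the Lipschitz norm. If the branches of $R$ or $R^2$ are multiplied by constant phases, the resulting operator has spectral radius at most $1$ and essential spectral radius less than $1$.

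For a sequence $w=(k_1,\dots,k_j)$ of flight lengths, put $R_w=R_{k_j}\cdots R_{k_1}$ and $P(w)=\int R_wh$. This defines a stationary law $P$, with averages $\langle\cdot\rangle$. Bounded distortion gives $R_w1\asymp P(w)$ uniformly in $w$. Therefore

$$P(ww')\asymp P(w)P(w'),\qquad P(k)\sim Ak^{-1-\alpha}, \tag{14}$$

with $A>0$. In particular, the mean length $m=\langle k\rangle$ is finite.

Our first step is a maximal inequality. Let $X_j$ be either $k_1+\dots+k_j-jm$ or the alternating sum $k_1-k_2+\dots\pm k_j$, and fix $\beta\in(1,\bar\alpha)$. Then

$$P\Big(\max_{j\le N}|X_j|\ge t\Big)\le C(B_N/t)^\beta . \tag{15}$$

To see this we may assume $t\ge C_0B_N$ with $C_0$ large. Replace each $k_i$ by $\min(k_i,t)$. This changes the sequence with probability at most $CNt^{-\alpha}$, and the new sum has a mean of modulus at most $m+CNt^{1-\alpha}\le t/2$. Because $\sum_kk\|R_k\|<\infty$, the covariances of the truncated lengths decay exponentially, uniformly in $t$. The variance is thus at most $CN\langle\min(k,t)^2\rangle$. By Eq. (14), both $Nt^{-\alpha}$ and $N\langle\min(k,t)^2\rangle/t^2$ are at most $C(B_N/t)^\beta$. Chebyshev's inequality now gives the bound for each $j\le N$ separately.

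To pass to the maximum we use Ottaviani's argument [15]. Stop at the first $j$ with $|X_j|\ge2t$. Under $P$, the remaining flights change the sum by less than $t$ with probability at least $1/2$. The lower bound in Eq. (14) then gives $P(\max_j|X_j|\ge2t)\le CP(|X_N|\ge t)$, which proves Eq. (15).

Next we organize the flights in the plane. A *chain* is a finite, possibly empty, sequence of complete flights with alternating directions. Its *type* $(\sigma,\sigma')$ records the initial direction and the direction of the flight that would come next. A chain with $r$ steps to the right and $s$ to the left ends at $(r,s)$. It has duration $n=r+s$, displacement $x=r-s$ and weight $P(w)$, and we call $s$ its *level*.

Let $G(r,s)$ be the total weight of the chains ending at $(r,s)$. Let $\mathcal G_{\sigma\sigma'}(r,s)$ be the sum of $R_w$ over those of type $(\sigma,\sigma')$. A trajectory has at most two turning points on each level, and at most two in each column. Counting both initial directions, we get

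$$\sum_rG(r,s)\le4,\qquad\sum_sG(r,s)\le4 . \tag{16}$$

Note also that distinct chains with the same duration and initial direction are mutually exclusive events.

Our second step is a local limit theorem for chains, obtained by the spectral method of Refs. [14]. Put $R(t)=\sum_ke^{ikt}R_k$ and $\mathcal A(\theta)=R(\theta_2)R(\theta_1)$ for $\theta\in[-\pi,\pi]^2$. For $\theta\ne0$ the spectral radius of $\mathcal A(\theta)$ is less than $1$. Indeed, suppose $\mathcal A(\theta)\zeta=\lambda\zeta$ with $|\lambda|=1$. Then $|\zeta|\le R^2|\zeta|$, and both sides have the same integral. So $|\zeta|$ is a multiple of $h$, and all terms of $\mathcal A(\theta)\zeta$ have the same phase. At the fixed point of $\phi_k\circ\phi_{k'}$ this reads $e^{i(\theta_1k+\theta_2k')}=\lambda$. Since $k,k'\ge1$ are arbitrary, $\theta=0$.

Near the origin $\|\mathcal A(\theta)-R^2\|\le C|\theta|$. By perturbation theory and Eq. (14), the leading eigenvalue is

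$$\lambda(\theta)=\langle e^{i(\theta_1k_1+\theta_2k_2)}\rangle+O(|\theta|^2)=\langle e^{i\theta_1k}\rangle\langle e^{i\theta_2k}\rangle+O(|\theta|^2).$$

For $\alpha\le2$ the error is negligible, because $N/B_N^2\to0$. The classical limit theorem for the tail in Eq. (14) then shows that

$$\lambda(\theta/B_N)^Ne^{-iNm(\theta_1+\theta_2)/B_N}$$

tends to the characteristic function of two independent, identically distributed stable variables of index $\alpha$.

For $\alpha>2$ the operator is $C^2$ in $\theta$, and the limit is a centered Gaussian. It is nondegenerate. Zero variance in a direction $\theta$ would make $\theta_1k_1+\theta_2k_2$ equal to a constant plus a Lipschitz coboundary [14], and the same fixed points would force $\theta=0$.

In all cases the expansion gives $|\lambda(\theta/B_N)|^N\le Ce^{-c|\theta|^\beta}$ for $|\theta|\le cB_N$. Let $\Psi(\xi_1,\xi_2)$ be the density of the limit law. We apply Fourier inversion to $\mathcal A^N$ and to $R(\theta_1)\mathcal A^N$. For chains that start to the right, have $j=2N$ or $j=2N+1$ flights and end at $(r,s)$, it yields

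$$\sum_wR_w\zeta=B_N^{-2}\Big[\Psi\Big(\frac{r-Nm}{B_N},\frac{s-Nm}{B_N}\Big)h\int\zeta+o(1)\Big], \tag{17}$$

uniformly in $r,s$ and on $J$, for each Lipschitz $\zeta$. For chains that start to the left, the arguments of $\Psi$ are exchanged.

We now sum over the number of flights, as in Ref. [11]. Let $G_j(r,s)$ be the part of $G$ due to chains with $j$ flights. Cut such a chain into two halves with nearly equal numbers of flights. The duration of one half differs from its mean by at least $|n-jm|/2$. We apply Eq. (15) to that half, and the bound $CB_j^{-2}$ from Eq. (17) to the other, whose endpoint is then prescribed. This gives

$$G_j(r,s)\le CB_j^{-2}\min\{1,(B_j/|n-jm|)^\beta\}.$$

The terms with $j<n/2m$ add up to at most $Cn^{1-\beta}B_n^{\beta-2}=o(B_n^{-1})$. The terms with $n/2m\le j\le n$ and $|n-jm|>M'B_n$ add up to at most $CM'^{\,1-\beta}B_n^{-1}$. The remaining $O(B_n)$ terms are each $O(B_n^{-2})$, and by Eq. (17) they form a Riemann sum along the diagonal, with spacing $m/B_N$. Letting $n\to\infty$ and then $M'\to\infty$, we obtain

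$$G(r,s)\le\frac C{B_n},\qquad\mathcal G_{\sigma\sigma'}(r,s)\zeta=\frac1{mB_n}\Big[L\Big(\frac x{B_n}\Big)h\int\zeta+o(1)\Big]. \tag{18}$$

The bound holds everywhere, and the limit holds uniformly for $|x|\le MB_n$. Here $L$ is the density of $(2m)^{-1/\bar\alpha}(\xi_1-\xi_2)$ under $\Psi$. It is symmetric and of the form (1).

Our third step is the tail bound. It adapts the big jump decomposition used for independent variables [16]. By symmetry let $B_n\le x\le n$. Fix an integer $K\ge\mu/\beta$, and call a flight *long* if its length exceeds $\epsilon x$, where $\epsilon=1/(8K)$.

A chain containing a long flight to the right has the form $w_1kw_2$. The levels of $w_1$ and $w_2$ add up to $s$, and $k$ is determined by $w_1$ and $w_2$. By Eqs. (14) and (16), these chains weigh at most $C(s+1)x^{-1-\alpha}$. Those with a long flight to the left weigh at most $C(r+1)x^{-1-\alpha}$.

A chain with no long flight can be written as $w_1kw_2$, where $k$ is the flight in progress at time $n/2$. Both $w_1$ and $w_2$ last at least $3n/8$, and one of them has a displacement of modulus at least $x/4$. Cut that one into successive portions, each ending as soon as its own displacement reaches $\epsilon x$ in modulus. A portion moves by less than $2\epsilon x$, so at least $K$ portions are completed. This is the stopping argument of Hoffmann-Jørgensen [15].

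For a fixed duration, Eqs. (14) and (15) bound the total weight of such pieces by $C(B_n/x)^{K\beta}$. The other piece has a prescribed endpoint, so it weighs at most $C/B_n$ by Eq. (18). For each $k$ there are at most $k$ possible durations of $w_1$, and $\sum_kkP(k)=m$. Altogether,

$$G(r,s)\le Cnx^{-1-\alpha}+CB_n^{-1}(B_n/x)^\mu .$$

The exponent $\mu$ of Eq. (7) satisfies

$$nx^{-1-\alpha}\le B_n^{-1}(B_n/x)^\mu\qquad(B_n\le x\le n). \tag{19}$$

For $\alpha<2$ this is an identity, for $\alpha=2$ it follows from $n\le B_n^2$, and for $\alpha>2$ it reads $(x/n)^{\alpha-2}\le1$. Together with Eq. (18), this proves $G(r,s)\le C\Gamma_n(x)$ for all $x$.

It remains to add the last flight, which has made some number $l\ge1$ of steps at time $n$. Put $\rho_-(u)=\rho(u)$, $\rho_+(u)=\rho(1-u)$, $e_+=(1,0)$ and $e_-=(0,1)$. Then

$$p_n^\rho(x)=\sum_{\sigma,\sigma'}\sum_{l\ge1}\int_J\Big(\sum_{k\ge l}R_k\Big)\,\mathcal G_{\sigma\sigma'}\big((r,s)-le_{\sigma'}\big)\rho_\sigma\,du. \tag{20}$$

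For bounded $\rho$, the $l$-th term is at most $Cl^{-\alpha}[G(r-l,s)+G(r,s-l)]$. Let $Y=\max(|x|,B_n)/2\le n/2$. The terms with $l\le Y$ add up to at most $C\Gamma_n(x)$. By Eqs. (16) and (19), the others add up to at most $CY^{-\alpha}\le CnY^{-1-\alpha}\le C\Gamma_n(x)$. This proves Eq. (10).

For $|x|\le MB_n$, the terms with $l>n/2$ add up to $O(n^{-\alpha})=o(B_n^{-1})$. The others are dominated by $Cl^{-\alpha}/B_n$, so we may insert the limit (18) term by term. Since $\sum_lP(k\ge l)=m$ and $\sigma'$ takes two values, we obtain Eq. (11). The proof of (i) and (ii) is complete.

To prove (iii) we need the reverse of Eq. (10) for $\alpha<2$. For $|x|\le MB_n$ it follows from Eq. (11), since $L>0$ and every site $|x|\le n$ has positive probability. So let $x>MB_n$, with $M$ large.

On every level $s'$, the chains of type $(+,+)$ have total weight at least a constant $c_0>0$, and so do those of type $(-,-)$. For large $s'$ this follows by summing Eq. (18) over $|r'-s'|\le B_{s'}$. For the finitely many other levels it is enough that one such chain exists. Call a chain *calm* if all its partial displacements have modulus at most $x/8$. A chain on a level $s'\le n$ has at most $2n+1$ flights. By Eq. (15), for large $M$ the calm chains of each of these two types still weigh at least $c_0/2$ on that level.

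Now join a calm $(+,+)$ chain on level $s_1$ to a calm $(-,-)$ chain on level $s-s_1$, by a flight to the right chosen so as to end at $(r,s)$. This flight has length between $3x/4$ and $5x/4$, and it is the only one longer than $x/4$. Distinct choices therefore give disjoint events, and Eq. (14) gives

$$p_n^1(x)\ge c(s+1)x^{-1-\alpha}.$$

This suffices if $s\ge n/4$. If $s<n/4$, then $x>n/2$. We follow a calm $(+,+)$ chain on level $s$ by any flight longer than $9x/8$, and get $p_n^1(x)\ge cx^{-\alpha}\ge c'nx^{-1-\alpha}$.

Thus $p_n^1\asymp\Gamma_n$ on $|x|\le n$, and $\Gamma_n\asymp\Pi_{B_n}$ when $q=q_c$. Conversely, suppose $p_n^1\asymp\Pi_{\ell_n}$ for some $q\in(1,1+\nu)$. The central site forces $\ell_n\asymp B_n$, and the site $x=n$ then forces $\nu/(q-1)=\mu$. This proves (iii).

The last point concerns the invariant ensemble, which plays the role of the microcanonical condition invoked in Ref. [8]. It is symmetric, and on $(0,1/2]$ its density is

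$$\rho_{\rm inv}(y)=\frac1{2m}\sum_{j\ge0}h(g^jy)\,(g^j)'(y),$$

as one checks from $Rh=h$. On $[y_{k+1},y_k]$ we have $(g^j)'\asymp[k/(k+j)]^{1+\alpha}$, so $\rho_{\rm inv}\asymp k\asymp y^{-1/\alpha}$. Its entropy is finite exactly when $q<\alpha$, and in that case (i) applies.

For every $q$ the fronts have weight $\asymp n^{1-\alpha}$. At $q=q_c$, where $\nu=(1+\alpha)(q-1)$, they give

$$Z_\nu\ge c\,n^{\nu-q(\alpha-1)}=c\,n^{q-\alpha}B_n^{1+\nu-q}.$$

Since $\rho_{\rm inv}\ge c$, we also have $Z_0\ge cZ_0[p_n^1]$, and hence $\Omega\le CB_n$. So $\eta_n\to0$ for $q>\alpha$, which proves (iv). In particular, the index (3) describes the invariant ensemble for $\sqrt2<\alpha<2$ and fails to do so for $1<\alpha<\sqrt2$. For the index of Refs. [7] the dividing value is $\sqrt3$.

We conclude that Eq. (3) has an exact meaning for the full dynamics. With the constraint $\nu=1$, it is the smallest index for which a finite microscopic entropy guarantees the macroscopic thermodynamic regime. The Gibbs entropy cannot play this role for any $\nu>0$: every density $(1-\gamma)y^{-\gamma}$ with $\gamma<1$ has finite Gibbs entropy, and Eq. (13) with $q=1$ applies to it. The threshold stays above $1$ in the Gaussian region, where it follows the different law $1+\nu/(2\alpha-1)$, and it tends to $1$ only as $\alpha\to\infty$.

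The result does not select $\nu$, which remains a physical choice. It shows that the entropy deficit converges, not that it vanishes, since the limit law is $L$ rather than a Tsallis distribution. No generalized Pesin identity is used or asserted, and maps with a separate chaotic layer between the laminar regions are not covered.

---

[1] A. R. Barron, Ann. Probab. **14**, 336 (1986).

[2] S. G. Bobkov, G. P. Chistyakov and F. Götze, arXiv:1104.4360; S. G. Bobkov and A. Marsiglietti, arXiv:1802.10212.

[3] T. Geisel and S. Thomae, Phys. Rev. Lett. **52**, 1936 (1984).

[4] G. Zumofen and J. Klafter, Phys. Rev. E **47**, 851 (1993).

[5] V. Zaburdaev, S. Denisov and J. Klafter, Rev. Mod. Phys. **87**, 483 (2015). The tail of order $n|x|^{-1-\alpha}$ is familiar for the stochastic Lévy walk, whose flights are independent; see A. Rebenshtok, S. Denisov, P. Hänggi and E. Barkai, Phys. Rev. Lett. **112**, 110601 (2014).

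[6] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[7] P. A. Alemany and D. H. Zanette, Phys. Rev. E **49**, R956 (1994); D. H. Zanette and P. A. Alemany, Phys. Rev. Lett. **75**, 366 (1995); C. Tsallis, S. V. F. Levy, A. M. C. Souza and R. Maynard, Phys. Rev. Lett. **75**, 3589 (1995).

[8] M. Buiatti, P. Grigolini and A. Montagnini, Phys. Rev. Lett. **82**, 3383 (1999), cond-mat/9809108.

[9] F. Baldovin and A. Robledo, Europhys. Lett. **60**, 518 (2002), cond-mat/0205356.

[10] R. Zweimüller, Stoch. Dyn. **3**, 83 (2003); S. Gouëzel, Probab. Theory Relat. Fields **128**, 82 (2004).

[11] I. Melbourne, F. Pène and D. Terhesiu, arXiv:2610.15720. For the Gaussian case see S. Gouëzel, Ann. Inst. H. Poincaré Probab. Statist. **41**, 997 (2005). Equation (11) is a result of the same kind. We derive it because we also need the operator estimates (18).

[12] I. Melbourne and D. Terhesiu, arXiv:2009.02514. Their assumption on the tails is weaker than Eq. (14).

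[13] T. van Erven and P. Harremoës, IEEE Trans. Inf. Theory **60**, 3797 (2014).

[14] Y. Guivarc'h and J. Hardy, Ann. Inst. H. Poincaré Probab. Statist. **24**, 73 (1988); J. Aaronson and M. Denker, Stoch. Dyn. **1**, 193 (2001).

[15] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, Berlin, 1991), Chap. 6.

[16] D. Denisov, A. B. Dieker and V. Shneer, Ann. Probab. **36**, 1946 (2008); F. Caravenna and R. Doney, arXiv:1612.07635.
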